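\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand\R{\mathbf R}
\newcommand\Z{\mathbf Z}
\newcommand\F{\mathbf F}
\newcommand\U{\mathcal U}
\newcommand\X{\mathcal X}
\newcommand\dist{\operatorname{dist}}
\newcommand\grad{\operatorname{grad}}
\newcommand\II{\mathrm{II}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Analyticity of taut submanifolds]{On the Analyticity of Taut Submanifolds of Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a smooth taut submanifold of a complete real analytic
Riemannian manifold is real analytic if it is compact and null-homotopic,
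or if the ambient sectional curvature is positive. In particular, compact
taut submanifolds are analytic for every complete analytic metric on
$\R^n$ or $S^n$. In a symmetric space of rank one they are algebraic. We
also prove that a compact taut submanifold of hyperbolic space is taut in
the Euclidean sense in the Poincar\'e ball, and is therefore tight.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A properly embedded $C^\infty$ submanifold $M$ of a complete Riemannian
manifold $N$ is \textit{taut} if, for some field $\F$ and every point $q$
that is not a focal point of $M$, the energy
\[
E_q(c)=\int_0^1|c'(t)|^2\,dt
\]
is a perfect Morse function over $\F$ on the space of paths from $M$ to
$q$. This definition is due to Grove and Halperin \cite{GH} and to Terng
and Thorbergsson \cite{TT}. If $N$ is simply connected and has nonpositive
curvature, it says that the nondegenerate squared distance functions are
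perfect on $M$. It thus includes the classical notion in $\R^n$ and the one
that Cecil and Ryan \cite{CR1} studied in hyperbolic space $H^n$ in 1979.

Among the known examples are orbits of variationally complete actions
(Bott--Samelson \cite{BS}), equifocal submanifolds of compact symmetric
spaces (see \cite{TT}), and the leaves of many singular Riemannian
foliations (Wiesendorf \cite{W1}).

Kuiper \cite{Ku} raised the question in 1984 of whether tautness forces a
submanifold of $\R^n$ to be algebraic. Following a sketch by Pinkall,
Cecil, Chi and Jensen \cite{CCJ} proved this under a finiteness hypothesis,
and showed that the essential point is to prove real analyticity. Chi
\cite{Chi} removed the hypothesis. Wiesendorf \cite{W2} recently gave a
proof that applies to all Dupin submanifolds of $\R^n$. These results
concern Euclidean space and the round sphere, together with the spaces that
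reduce to them by Riemannian submersions. To our knowledge the regularity
of taut submanifolds has remained open in other ambient spaces, including
$H^n$.

Here we solve this problem for two large classes. Let $N$ be complete and
real analytic, and let $M\subset N$ be connected and taut.
Theorem~\ref{main} states that \textit{$M$ is real analytic if it is
compact and its inclusion in $N$ is null-homotopic}. No assumption is made
on the curvature. The theorem covers all compact taut submanifolds of
symmetric spaces of noncompact type, and of $\R^n$ and $S^n$ with arbitrary
complete analytic metrics. Neither hypothesis on $M$ can be omitted
(Example~\ref{example}). Theorem~\ref{local} states that \textit{$M$ is
analytic near the foot of any normal geodesic along which the Jacobi fields
of $M$ are spanned by those that vanish somewhere}. It follows that
\textit{$M$ is analytic whenever $N$ has positive sectional curvature}
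(Corollary~\ref{positive}). For compact symmetric spaces of higher rank
these theorems give only a partial answer (see Question~\ref{question}).

There are two applications. Theorem~\ref{rankone} answers Kuiper's question
affirmatively for compact taut submanifolds of every symmetric space of
rank one. Theorem~\ref{hyperbolic} shows that a compact submanifold of
$H^n$ is taut if and only if it is taut in the Euclidean sense in the
Poincar\'e ball. The ``if'' part is elementary. The converse is not, since
principal curvatures in $[-1,1]$ produce no focal points in $H^n$. It
implies that taut submanifolds of $H^n$ are tight in the sense of
\cite{CR1}.

We now describe the method. In $\R^n$ the generic part of $M$ satisfies
polynomial equations of bounded degree, and in \cite{W2} these equations
are continued across the set where focal points collide. A general
analytic metric provides no such equations. Instead we fix one generic unit
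normal vector and consider everything that can be reached from it along a
bounded number of round curvature surfaces. The technique of Pinkall and of
\cite{CCJ}, which transports finite jets along curvature surfaces, places
this set inside a subanalytic set of the correct dimension. The main
difficulty is to show that it is dense near the collision set, with no
increase in the number of steps. We do this with the generalized
Bott--Samelson cycles of Wiesendorf \cite{W1}.

Section~\ref{sec:sub} collects the facts we use about subanalytic sets.
Section~\ref{sec:curv} introduces curvature surfaces in a Riemannian
manifold and shows that the regular ones are entire round spheres. The
argument with jets occupies Section~\ref{sec:jets}, and the topological
argument Section~\ref{sec:cech}. They are combined in
Section~\ref{sec:main}, and Section~\ref{sec:appl} contains the
applications.

\section{Subanalytic Preliminaries}\label{sec:sub}

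General references for this section are \cite{BM} and \cite{DM2}.

\begin{definition}
A subset of $\R^a$ is \textit{definable} if it belongs to the smallest
class of sets that contains the semi-algebraic sets and the graphs of
analytic functions restricted to compact cubes, and is closed under Boolean
operations, products and projections. A map is definable if its graph is.
\end{definition}

These are the globally subanalytic sets. Any set described from definable
sets by a first order formula is definable. Over a compact part of an
analytic manifold, definability refers to finitely many relatively compact
analytic charts.

\begin{proposition}\label{strata}
Let $Y$ be a nonempty definable set.

{\rm (a)} $Y$ is a finite disjoint union of connected definable analytic
submanifolds, called strata. Their largest dimension is $\dim Y$.

{\rm (b)} The closure of $Y$ is definable and has the same dimension. The
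points near which $Y$ is not a $C^1$ submanifold of dimension $\dim Y$ form
a definable set of smaller dimension.

{\rm (c)} The image of a stratum under a definable analytic map of rank at
most $k$ has dimension at most $k$.
\end{proposition}

The same statements hold for semi-algebraic sets. The next result is due to
Tamm \cite{Ta}; see also \cite{DM1}.

\begin{proposition}\label{tamm}
A definable $C^\infty$ function on an open subset of $\R^k$ is analytic.
\end{proposition}

The semi-algebraic version of the following lemma is in \cite{CCJ}.

\begin{lemma}\label{smooth}
Let $W\subset\R^a$ be a $C^\infty$ submanifold of dimension $k$ contained
in a definable set $Y$ with $\dim Y\le k$. Then every point of $W$ has a
definable neighborhood in $W$, and $W$ is an analytic submanifold.
\end{lemma}

\begin{proof}
Let $B$ be an open ball about the given point such that $W\cap B$ is closed
in $B$. Let $Y_0$ be the set of points of $Y\cap B$ near which $Y$ is a
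$C^1$ submanifold of dimension $k$. The rest of $Y\cap B$ has dimension
less than $k$, so $W\cap Y_0$ is dense in $W\cap B$. Now $W\cap Y_0$ is
closed in $Y_0$, and it is open in $Y_0$ by invariance of domain. It is
therefore a union of some of the finitely many components of $Y_0$, and is
definable. So is its closure in $B$, which is $W\cap B$. Write $W$ locally
as a graph and apply Proposition~\ref{tamm}.
\end{proof}

\section{Curvature surfaces}\label{sec:curv}

From now on $N$ is a connected complete real analytic Riemannian manifold
of dimension $n\ge2$, and $M$ is a connected, properly embedded, taut
$C^\infty$ submanifold of dimension $d<n$. Let $UN$ be the unit tangent
bundle of $N$, let $\gamma_v$ be the geodesic with initial vector $v$, and
let $\Phi_t(v)=\gamma_v'(t)$. The flow $\Phi$ is analytic. The unit normal
bundle $\Lambda\subset UN$ of $M$ is a closed $C^\infty$ submanifold of
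dimension $n-1$. Put $e_t(v)=\gamma_v(t)$.

We identify $T_v\Lambda$ with the space of $M$-Jacobi fields along
$\gamma_v$ that are orthogonal to $\gamma_v'$. Any two of them satisfy
\begin{equation}\label{lagrange}
\langle J_1',J_2\rangle=\langle J_1,J_2'\rangle .
\end{equation}
The kernel of the differential of $e_t|_\Lambda$ at $v$ is
\[
K_t(v)=\{J\in T_v\Lambda: J(t)=0\}.
\]
If $K_t(v)\ne0$, we call $t$ a \textit{focal time} of $v$ of
\textit{multiplicity} $\dim K_t(v)$, and $(v,t)$ a \textit{focal pair}. We
allow all real $t$. Thus $0$ is a focal time when $d\le n-2$.

The following facts are standard consequences of \eqref{lagrange} and the
Morse index theorem (see \cite{Sa}).

\begin{enumerate}
\item[(F1)] The focal pairs form a closed set, and the focal times of $v$
are isolated. If $a<b$ are not focal times of $v$, then all $w$ near $v$
have the same number of focal times in $(a,b)$, counted with multiplicity.
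On a compact subset of $\Lambda$ the nonzero focal times are bounded away
from $0$.
\item[(F2)] If $J_1,\dots,J_{n-1}$ is a basis of $T_v\Lambda$, the order of
vanishing of $\det(J_1,\dots,J_{n-1},\gamma_v')$ at $t$ equals
$\dim K_t(v)$.
\end{enumerate}

Tautness enters through the next result. The direct implication is
\cite[Theorem 2.8]{TT}, which extends a theorem of Ozawa \cite{Oz}. The
equivalence is \cite[Theorem 2.9]{W1}.

\begin{theorem}[Terng--Thorbergsson, Wiesendorf]\label{fibers}
A properly embedded submanifold of a complete Riemannian manifold is taut
if and only if every component of every fiber of its normal exponential map
is a submanifold whose tangent spaces are the kernels of the differential
of that map.
\end{theorem}

By the Gauss lemma, the normal vectors in such a component all have the
same length.

\begin{definition}
The \textit{curvature surface} $C_t(v)$ of a focal pair $(v,t)$ is the
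component containing $v$ of $\{w\in\Lambda:e_t(w)=e_t(v)\}$.
\end{definition}

Thus $C_t(v)$ is a compact connected submanifold of $\Lambda$ with tangent
space $K_t(w)$ at $w$. For $t=0$ it is a unit normal sphere. Since the
multiplicity of $t$ is constant on $C_t(v)$, (F1) gives the following.

\begin{enumerate}
\item[(F3)] There is a $\delta>0$ such that no $w\in C_t(v)$ has a focal
time other than $t$ in $[t-\delta,t+\delta]$. If $t>0$, the number of focal
times in $(0,t)$, counted with multiplicity, is constant on $C_t(v)$.
\end{enumerate}

\begin{lemma}\label{limit}
If focal pairs $(v_j,t_j)$ converge to $(v,t)$ and $w_j\in C_{t_j}(v_j)$,
then a subsequence of $(w_j)$ converges to a point of $C_t(v)$.
\end{lemma}

\begin{proof}
The sets $C_{t_j}(v_j)$ lie in a fixed compact subset of $\Lambda$. A
subsequence converges in the Hausdorff metric to a connected set that
contains $v$ and on which $e_t$ is constant.
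\end{proof}

\begin{definition}
A focal pair $(v,t)$ is \textit{regular} if it has a neighborhood
$W\times I$ such that each $w\in W$ has exactly one focal time in $I$.
\end{definition}

This is the notion of Warner \cite{Wa} and Hebda \cite{He}. The regular
pairs form an open subset of the set of focal pairs. They include the pairs
of multiplicity one and those with $t=0$.

By a \textit{focal datum} of multiplicity $m\ge1$ we mean a submanifold
$F\subset N$ of dimension $n-1-m$ together with a smooth function
$\tau:F\to\R$ satisfying $|\grad\tau|<1$. For $y\in F$, the unit vectors at
$y$ whose projection to $T_yF$ is $\grad\tau(y)$ form a round $m$-sphere
$S_y$. The union $S$ of these spheres has dimension $n-1$. Define
\begin{equation}\label{Psi}
\Psi:S\to UN,\qquad \Psi(u)=\Phi_{-\tau(y)}(u)\quad\text{for }u\in S_y .
\end{equation}
Let $t=\tau(y)$, and let $\xi\in T_uS$ project to $\eta\in T_yF$. Then
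\begin{equation}\label{corank}
d(e_t\circ\Psi)(\xi)=\eta-d\tau(\eta)\,u .
\end{equation}
As $u\notin T_yF$, this vanishes exactly when $\eta=0$. Since $\Psi$ embeds
$S_y$, it follows that $\Psi$ is an immersion. It also follows that
$e_t\circ\Psi$ has nullity $m$ at $u$.

\begin{proposition}\label{spheres}
Let $(v,t)$ be a regular pair of multiplicity $m$, and let $q=e_t(v)$.
There is a focal datum $(F,\tau)$ of multiplicity $m$ with $q\in F$,
$\tau(q)=t$ and $\Phi_t(v)\in S_q$, such that $\Psi$ is a local
diffeomorphism of $S$ into $\Lambda$. For all $y\in F$ and $u\in S_y$, the
pair $(\Psi(u),\tau(y))$ is regular and its curvature surface is
$\Psi(S_y)$.
\end{proposition}

\begin{proof}
On a small neighborhood $W$ of $v$, the focal time $t(w)$ near $t$ has
multiplicity $m$. By (F2) it is a simple zero of the $(m-1)$-st derivative
of a determinant, so it is smooth in $w$. The map $f(w)=\gamma_w(t(w))$
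satisfies
\[
df(J)=J(t(w))+dt(J)\,u,\qquad u=\Phi_{t(w)}(w),
\]
and the two summands are orthogonal. The function $t(\cdot)$ is constant on
curvature surfaces, so $\ker df=K_{t(w)}(w)$. After shrinking $W$, the map
$f$ is a submersion with connected fibers onto a submanifold $F$ of
dimension $n-1-m$, and $t(\cdot)=\tau\circ f$. The equation
$\langle u,df(J)\rangle=dt(J)$ says that $u$ projects to $\grad\tau$. The
map $w\mapsto u$ is injective on the fibers of $f$, which have positive
dimension, so $|\grad\tau|<1$. This map has the left inverse $\Psi$, and
hence is an open embedding of $W$ in $S$. In particular, if $C=C_t(v)$,
then $\Phi_t(C)$ coincides with $S_q$ near $\Phi_t(v)$.

We claim that $(w,t)$ is regular for every $w\in C$. Take $\delta$ from
(F3). Let $\pi:\Omega\to C$ be a tubular neighborhood of $C$ in $\Lambda$,
all of whose points have $m$ focal times in $I=(t-\delta,t+\delta)$,
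counted with multiplicity. For $v'$ near $v$ put $C'=C_{t(v')}(v')$. By
Lemma~\ref{limit}, $C'$ lies in any prescribed neighborhood of $C$ once
$v'$ is close to $v$. Its tangent spaces are kernels, of the fixed
dimension $m$, of a continuous family of linear maps, so they are uniformly
close to those of $C$. Hence $\pi:C'\to C$ is a covering whose local
inverses have uniformly bounded derivatives.

Choose a contractible open set $V\subset C$ containing $v$ and $w$, and a
small neighborhood $Q$ of $v$ in $\pi^{-1}(v)$. For $v'\in Q$ let
$h(v',\cdot):V\to C'$ be the section of this covering with $h(v',v)=v'$.
If $v_j\to v'$ in $Q$, any limit of the equicontinuous sections
$h(v_j,\cdot)$ is a section through $v'$ on which $e_{t(v')}$ is constant,
so it equals $h(v',\cdot)$. Thus $h$ is continuous. A point of $C'$ has no
focal time in $I$ other than $t(v')$, so it determines $C'$. By uniqueness
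of lifts, $h$ is injective. By invariance of domain, $h(Q\times V)$ is a
neighborhood of $w$. Each of its points has just one focal time in $I$,
which proves the claim.

The compact connected manifold $\Phi_t(C)$ is therefore locally a round
$m$-sphere at each of its points, and so it equals $S_q$. The same argument
applies to $(w,t(w))$ for every $w\in W$.
\end{proof}

We may therefore speak of \textit{regular} curvature surfaces, a surface
always being taken together with its focal time.

\begin{definition}
A \textit{chain} from $v_0$ to $v_k$ consists of vectors
$v_0,\dots,v_k\in\Lambda$ and times $t_1,\dots,t_k$, with $k\ge0$, such
that $t_j$ is a focal time of $v_{j-1}$ and $v_j\in C_{t_j}(v_{j-1})$. The
surfaces $C_{t_j}(v_{j-1})$ are its \textit{steps}. The chain is
\textit{regular} if all its steps are regular. A \textit{$(k,T)$-chain} is
a chain with at most $k$ steps and with all $|t_j|<T$.
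\end{definition}

\section{Jets}\label{sec:jets}

The idea of passing finite jets from one curvature surface to the next
comes from \cite{CCJ}, where it is attributed to Pinkall. A version for
semi-algebraic families is in \cite{W2}.

For a focal datum $(F,\tau)$, let $\Gamma\subset N\times\R$ be the graph of
$\tau$. For $u\in S$, let $L_u$ be the germ of submanifold of $UN$ that is
the image under $\Psi$ of the germ of $S$ at $u$. Two germs of submanifolds
have the same \textit{$r$-jet} if they have parametrizations with the same
$r$-jet.

\begin{lemma}\label{contact}
Let $(F,\tau)$ and $(F',\tau')$ be focal data of the same multiplicity $m$,
with $q\in F\cap F'$ and $\tau(q)=\tau'(q)$.

{\rm (a)} If $r\ge1$ and $\Gamma,\Gamma'$ have the same $r$-jet over $q$,
then $S_q=S'_q$, and $L_u,L'_u$ have the same $(r-1)$-jet for every
$u\in S_q$.

{\rm (b)} Suppose that $u\in S_q\cap S'_q$, that $L_u$ is a germ of
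$\Lambda$, and that $L_u,L'_u$ have the same $r$-jet, where $r\ge2$. Then
$\Gamma,\Gamma'$ have the same $(r-1)$-jet over $q$.
\end{lemma}

\begin{proof}
(a) The bundle $S$ is parametrized by
\[
(y,z)\mapsto\grad\tau(y)+\sqrt{1-|\grad\tau(y)|^2}\,\sum_{j=0}^m z_j\nu_j(y),
\qquad z\in S^m,
\]
where the orthonormal normal frame $\nu_j$ of $F$ is obtained from fixed
ambient vector fields by the Gram--Schmidt process. This formula and
\eqref{Psi} involve only first derivatives of a parametrization of
$\Gamma$.

(b) Let $\phi,\phi':(\R^{n-1},0)\to UN$ parametrize $L_u,L'_u$ and have the
same $r$-jet. Through $\Psi$ and $\Psi'$ we regard $\tau$ and $\tau'$ as
functions of $x\in\R^{n-1}$. In a chart about $q$, put
\[
\Delta(x,t)=\det\frac{\partial\,e_t(\phi(x))}{\partial(x,t)},
\]
and define $\Delta'$ in the same way. The difference $\Delta-\Delta'$ and
its $t$-derivatives are $O(|x|^r)$. By \eqref{corank}, $\Delta(x,\cdot)$
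vanishes to order at least $m$ at $\tau(x)$, and $\Delta'(x,\cdot)$ does so
at $\tau'(x)$. For $x=0$ the order is exactly $m$, by (F2). Thus $\tau$ and
$\tau'$ are simple zeros of $\partial_t^{m-1}\Delta$ and
$\partial_t^{m-1}\Delta'$, and $\tau-\tau'=O(|x|^r)$. The map
$x\mapsto(e_{\tau(x)}(\phi(x)),\tau(x))$ is a submersion onto $\Gamma$, and
it has the same $(r-1)$-jet as its analogue for $\Gamma'$. Restrict both
maps to a linear complement of their common kernel at $0$.
\end{proof}

\begin{proposition}\label{tame}
Fix $v_0\in\Lambda$, $k$ and $T$. The endpoints of the regular
$(k,T)$-chains starting at $v_0$ lie in a compact definable subset of $UN$
of dimension at most $n-1$.
\end{proposition}

\begin{proof}
It suffices to treat chains with exactly $k\ge1$ steps. Let $\X_0$ be the
set of these, viewed as points $(t_1,v_1,\dots,t_k,v_k)$ of
$(\R\times UN)^k$. Put $r=2k$.

The focal points $e_{t_j}(v_j)$ of these chains lie in a bounded subset of
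$N$. Cover it by finitely many compact coordinate cubes. By a
\textit{model} we mean the germ of a focal datum $(F,\tau)$ at a point $q$
of one of the cubes, with $|\tau(q)|<T$, such that $\Gamma$ is the graph of
a polynomial map of degree at most $r+1$ over a coordinate subspace. The
models are parametrized by a definable set. The metric and the flow $\Phi$
are definable on compact sets, so the germs $L_u$ of the models, for
$u\in S_q$, form a definable family. Equality of the $r$-jets of two such
germs is a first order condition.

Let $\X$ be the set of all $(t_1,v_1,\dots,t_k,v_k)$ for which there exist
models $(F_j,\tau_j)$ at points $q_j$, and vectors $u_j,w_j$ in their
spheres over $q_j$, such that
\begin{enumerate}
\item[(i)] $t_j=\tau_j(q_j)$ and $v_j=\Phi_{-t_j}(w_j)$;
\item[(ii)] $L^1_{u_1}$ has the $r$-jet of $\Lambda$ at $v_0$;
\item[(iii)] $L^j_{u_j}$ has the $r$-jet of $L^{j-1}_{w_{j-1}}$ for $j\ge2$.
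\end{enumerate}
Here the superscript names the model. The set $\X$ is bounded. It is
definable, because $\Lambda$ enters only through one jet. It contains
$\X_0$: given a regular chain, take the data of Proposition~\ref{spheres},
replace them by their Taylor polynomials of degree $r+1$, and use
Lemma~\ref{contact}(a).

We show that $\X_0$ is open in $\X$. Consider a point of $\X$ close to a
given point of $\X_0$. Suppose inductively that $v_{j-1}\in\Lambda$ and
that $L^j_{u_j}$ has the $(r-2j+2)$-jet of $\Lambda$ at $v_{j-1}$. For
$j=1$ this is (ii). Since the tangent spaces agree, \eqref{corank} shows
that $t_j$ is a focal time of $v_{j-1}$ whose multiplicity is that of the
$j$-th model. The focal pair $(v_{j-1},t_j)$ is close to a regular pair, so
it is regular. Compare the model with the datum that
Proposition~\ref{spheres} gives for this pair. By Lemma~\ref{contact}(b),
their graphs have the same $(r-2j+1)$-jet. By Lemma~\ref{contact}(a), we
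have $v_j\in C_{t_j}(v_{j-1})$, and $L^j_{w_j}$ has the $(r-2j)$-jet of
$\Lambda$ at $v_j$. With (iii) this continues the induction, so our point
lies in $\X_0$.

Now stratify $\X$, and consider a stratum that meets $\X_0$. The analytic
map $v_k$ sends a nonempty open subset of this stratum into $\Lambda$. Its
rank is thus at most $n-1$ on that open set, and hence on the whole
connected stratum. By Proposition~\ref{strata}, the closure of the union of
the images of these strata has the required properties.
\end{proof}

\section{\v{C}ech Cohomology}\label{sec:cech}

Cohomology in this section is \v{C}ech cohomology with coefficients in
$\Z_2$. We use cohomology with supports in a closed set, the Leray spectral
sequence, and continuity under decreasing intersections of compact sets
(see \cite{Br}).

Let $i(v,s)$ be the number of focal times of $v$ in $(0,s)$, counted with
multiplicity. Suppose that $s>0$ is not a focal time of $v$. A chain
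starting at $v$ \textit{descends from $s$} if $s>t_1>\dots>t_k>0$. With
$t_0=s$ and $t_{k+1}=0$, it determines the unit speed broken geodesic
\[
c:[0,s]\to N,\qquad c=\gamma_{v_j}\ \text{ on }[t_{j+1},t_j],
\]
which runs from $M$ to $\gamma_v(s)$. Let $Z(v,s)$ be the set of these
paths, with the uniform topology. If the steps have dimensions $m_j$, then
(F3) gives
\begin{equation}\label{count}
m_1+\dots+m_k+i(v_k,t_k)\le i(v,s).
\end{equation}
In particular, $k\le i(v,s)$.

Let $P\subset\Lambda$ be a compact set on which $s$ is not a focal time. By
\eqref{count}, (F1) and Lemma~\ref{limit}, every sequence of descending
chains starting in $P$ has a subsequence whose vectors and times converge.
The limit becomes a descending chain when steps with equal times are
merged. Hence $Z(P,s)=\bigcup_{v\in P}Z(v,s)$ is compact, and its
projection to $P$ is continuous.

We now define a class $\kappa(v,s)\in H^i(Z(v,s))$, where $i=i(v,s)$.
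Choose a partition $0=r_0<\dots<r_l=s$, with $l\ge2$, whose mesh is smaller
than the injectivity radius on a compact set containing all the paths in
question. On $X=M\times N^{l-1}$ put
\[
E_{v,s}(x_0,\dots,x_{l-1})=\sum_{j=1}^l
\frac{\dist(x_{j-1},x_j)^2}{r_j-r_{j-1}},\qquad x_l=\gamma_v(s).
\]
Let $\rho(c)=(c(r_0),\dots,c(r_{l-1}))$ and $x_v=\rho(\gamma_v)$. Then
$x_v$ is a nondegenerate critical point of $E_{v,s}$ with index $i$ and
value $s$. For $c\in Z(v,s)$ we have $E_{v,s}(\rho(c))\le s$, and
$\rho(c)=x_v$ only if $c=\gamma_v$.

A \textit{transversal} is a small submanifold $D$ through $x_v$, of
codimension $i$, such that the Hessian is positive definite on $T_{x_v}D$.
Since $E_{v,s}>s$ on $D\setminus\{x_v\}$, we have
$\rho^{-1}(D)=\{\gamma_v\}$. The Thom class of $D$ therefore pulls back to
a class on $Z(v,s)$ supported at $\gamma_v$. Its image in $H^i(Z(v,s))$ is
$\kappa(v,s)$.

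Any two transversals can be deformed into each other through transversals,
so $\kappa$ does not depend on $D$. When the partition is refined, the map
that forgets the new vertices pulls a transversal back to a transversal, so
$\kappa$ does not depend on the partition. Finally, a transversal remains
one when $r_l=s$ is moved slightly. Hence $\kappa$ is preserved by the
restriction homeomorphism $Z(v,s')\to Z(v,s)$ when $v$ has no focal time in
$[s,s']$.

If $i>0$, let $t$ be the last focal time of $v$ before $s$, let $C=C_t(v)$
and $m=\dim C$, and let $\mu$ generate $H^m(C)$. Just before time $t$, each
$c\in Z(v,s)$ agrees with $\gamma_w$ for a unique $w\in C$. We write
$w=p(c)$.

The spaces $Z(v,s)$ and the computation of their top cohomology are due to
Wiesendorf \cite{W1}. We include a proof because we need the product
formula.

\begin{proposition}\label{cycle}
We have $H^j(Z(v,s))=0$ for $j>i$, and $H^i(Z(v,s))=\Z_2$ is generated by
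$\kappa(v,s)$. If $i>0$, then
\begin{equation}\label{product}
\kappa(v,s)=\theta\cup p^*\mu\quad\text{for some }\theta\in H^{i-m}(Z(v,s)).
\end{equation}
\end{proposition}

\begin{proof}
Write $Z=Z(v,s)$. If $i=0$, then $Z$ is a point and $\kappa=1$. Let $i>0$
and argue by induction. We may take $s$ as close to $t$ as we wish. Choose
$a$ and the partition so that $r_{l-1}<a<t<s$ and no $w\in C$ has a focal
time other than $t$ in $[a,s]$. Restriction to $[0,a]$ identifies $Z$ with
$Z(C,a)$, and $p^{-1}(w)$ with $Z(w,a)$. Here $i(w,a)=i-m$.

We keep $r_0,\dots,r_{l-1}$ fixed and let $r_l$ be $a$, $t$ or $s$. The
function $E=E_{w,t}$ is the same for all $w\in C$. It has the nondegenerate
critical manifold $\widehat C=\{x_w:w\in C\}$, with value $t$ and index
$i-m$. Let $\pi:V\to\widehat C\cong C$ be a small tubular neighborhood, and
let $\widehat D\subset V$ correspond to the positive eigenbundle of the
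Hessian. Then $\widehat D$ has codimension $i-m$, and $E>t$ on
$\widehat D\setminus\widehat C$. Since $E\circ\rho\le t$ on $Z$, the set
$\Sigma=\rho^{-1}(\widehat D)$ consists of the paths that equal some
$\gamma_w$, $w\in C$, on all of $[0,t]$. The Thom class of $\widehat D$
pulls back to a class supported on the compact set $\Sigma$. Let $\theta$
be its image in $H^{i-m}(Z)$.

For $w\in C$ we have $E\le E_{w,a}+(t-a)$, with equality at $x_w$. Thus
$\widehat D$ is a transversal for $(w,a)$ near $x_w$, and $\theta$
restricts to $\kappa(w,a)$ on $p^{-1}(w)$. By induction, the Leray sheaves
of $p$ vanish in degrees above $i-m$, and the one in degree $i-m$ is the
constant sheaf generated by $\theta$. Since $C$ is a closed connected
$m$-manifold, the spectral sequence shows that $H^j(Z)=0$ for $j>i$, and
that $H^i(Z)=\Z_2$ is generated by $\theta\cup p^*\mu$.

For $s$ close to $t$, the fiber $\widehat D\cap\pi^{-1}(x_v)$ is a
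transversal for $(v,s)$. Its Thom class is the product of that of
$\widehat D$ with the pullback by $\pi$ of the class of a point of $C$. The
maps $\pi\circ\rho$ and $p$ agree on $\Sigma$, so by continuity they pull
$\mu$ back to the same class on a neighborhood of $\Sigma$. This gives
\eqref{product}.
\end{proof}

The first consequence says that when a curvature surface splits into
smaller ones, a chain of bounded length still reaches every part of it.

\begin{corollary}\label{split}
Let $C=C_t(v)$ have dimension $m$, and let $O\subset\Lambda$ be an open set
that meets $C$. Let $0<a<t<s$ be such that no point of $C$ has a focal time
other than $t$ in $[a,s]$. Then every $v'$ sufficiently near $v$ is joined
to a point of $O$ by a chain whose times lie in $(a,s)$ and whose steps
have dimensions with sum at most $m$.
\end{corollary}

\begin{proof}
Take $w\in C\cap O$. Choose a tubular neighborhood $\pi:\Omega\to C$ in
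$\Lambda$ such that $\pi^{-1}(w)\subset O$ and $a$ is not a focal time on
the closure of $\Omega$. Put $i=i(v,s)$. Then $i(\cdot,a)=i-m$ on $\Omega$.

Let $P$ be a small compact neighborhood of $v$. For $c\in Z(P,s)$, let
$\sigma(c)\in\Lambda$ be the vector such that $c=\gamma_{\sigma(c)}$ just
after time $a$. It is the vector reached by the steps with times greater
than $a$. A chain from $v$ with times in $[a,s]$ stays in $C$, so
Lemma~\ref{limit} shows that $\sigma$ takes values in $\Omega$ if $P$ is
small. By the choice of $\Omega$, the times of these steps do not
accumulate at $a$, and so $\sigma$ is continuous. Thus
$\tilde p=\pi\circ\sigma:Z(P,s)\to C$ is a continuous extension of $p$.

In a chart of $X$ about $x_v$, take an affine transversal at $x_v$. For
$v'\in P$, its translate through $x_{v'}$ is a transversal for $(v',s)$, of
a size independent of $v'$. The Thom class of this family pulls back to a
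class $\tilde\kappa\in H^i(Z(P,s))$ that restricts to $\kappa(v',s)$ on
each $Z(v',s)$.

As $P$ shrinks to $v$, the compact sets $Z(P,s)$ decrease to $Z(v,s)$. By
continuity, for small $P$ the class $\theta$ in \eqref{product} extends to
a class $\tilde\theta$ on $Z(P,s)$ with
$\tilde\kappa=\tilde\theta\cup\tilde p^*\mu$. Since $\kappa(v',s)\ne0$, the
class $\tilde p^*\mu$ is nonzero on $Z(v',s)$. But $\mu$ vanishes on
$C\setminus\{w\}$. Hence some $c\in Z(v',s)$ has
$\sigma(c)\in\pi^{-1}(w)\subset O$. The bound on the dimensions follows
from \eqref{count}, because $i(v',s)=i$ and $i(\sigma(c),a)=i-m$.
\end{proof}

\begin{corollary}\label{cover}
If $M$ is compact and null-homotopic in $N$, then there are $v$ and $s$
such that $c\mapsto c(0)$ maps $Z(v,s)$ onto $M$.
\end{corollary}

\begin{proof}
Choose a point $q\notin M$ that is not focal. There is a smooth family of
paths from the points of $M$ to $q$. Let $b$ exceed all their energies. For
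large $l$, consider
\[
E=l\sum_{j=1}^l\dist(x_{j-1},x_j)^2,\qquad x_l=q,
\]
on $X=M\times N^{l-1}$. The set $X^b=\{E\le b\}$ is compact. Near it, $E$
is a Morse function whose critical points are the normal geodesics from $M$
to $q$. Sampling our family of paths gives a section of the projection
$x_0:X^b\to M$. Hence the pullback $\omega\in H^d(X^b)$ of the top class of
$M$ is nonzero.

Let $b_0$ be the least value for which $\omega$ is nonzero on $X^{b_0}$. It
is a critical value. If we remove the critical points of level $b_0$ from
$X^{b_0}$, the remainder deforms into a lower sublevel set, so $\omega$
vanishes on it. Thus the restriction of $\omega$ to $X^{b_0}$ is a sum of
classes supported at these critical points. One of these classes is
nonzero, say the one at $x_v$, where $\gamma_v(s)=q$ and $s=\sqrt{b_0}$. By
the Morse lemma it is the Thom class of a transversal.

For the uniform partition of $[0,s]$ we have $E=sE_{v,s}$, so $\rho$ maps
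$Z(v,s)$ into $X^{b_0}$. If $\rho(c)$ is a critical point of level $b_0$,
then $c$ is unbroken, and so $c=\gamma_v$. Therefore
$\rho^*\omega=\kappa(v,s)\ne0$, and $x_0\circ\rho$ is onto.
\end{proof}

\section{Taut submanifolds are analytic}\label{sec:main}

Fix $T>0$. For an open set $O\subset\Lambda$, let $O^{[k]}$ be the set of
points joined to a point of $O$ by a regular $(k,T)$-chain. By
Proposition~\ref{spheres}, the reverse of a regular chain is regular, and
$O^{[k]}$ is open. Let $G_k(O)$ be the interior of the closure of
$O^{[k]}$.

If $O$ is dense in an open set $O'$, then $O^{[j]}$ is dense in
$(O')^{[j]}$. Indeed, if an open set $W$ meets $(O')^{[j]}$, then the open
set $W^{[j]}$ meets $O'$, hence meets $O$, and so $W$ meets $O^{[j]}$.
Since $O^{[k]}$ is dense in $G_k(O)$, we obtain
\begin{equation}\label{semigroup}
G_j(G_k(O))=G_{j+k}(O).
\end{equation}

\begin{proposition}\label{approx}
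If a curvature surface $C=C_t(v)$ with $|t|<T$ and $\dim C\le m$ meets an
open set $O$, then $C\subset G_{m!}(O)$.
\end{proposition}

\begin{proof}
If $m=1$ or $t=0$, then $C$ is regular and lies in $O^{[1]}$. We use
induction on $m=\dim C$. By the symmetry $(v,t)\mapsto(-v,-t)$ we may
assume $t>0$. As $v$ is an arbitrary point of $C$, it suffices to show that
$v\in G_{m!}(O)$.

Choose $a$ and $s<T$ as in Corollary~\ref{split}. Let $W$ be an open
neighborhood of $v$ on which its conclusion holds, and on which there are
$m$ focal times in $(a,s)$, counted with multiplicity, and none at $a$ or
$s$. The set $Y$ of points of $W$ that have only one focal time in $(a,s)$
is closed in $W$.

Let $v'\in W$, and take the chain from $v'$ to $O$ given by the corollary.
If $v'$ is interior to $Y$, this chain has at most one step, and that step
is regular. Then $v'\in O^{[1]}$. If $v'\notin Y$, the chain has at most
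$m$ steps, each of dimension less than $m$. Applying the induction
hypothesis and \eqref{semigroup} to the steps in reverse order, we find
$v'\in G_{m\cdot(m-1)!}(O)$. The points of these two kinds are dense in
$W$. Hence $W$ lies in the closure of $O^{[m!]}$.
\end{proof}

\begin{definition}
An open set $W\subset\Lambda$ is \textit{linked} if there are $k$ and $T$
such that any two nonempty open subsets of $W$ are joined by a regular
$(k,T)$-chain. We let $\U$ be the union of all linked open sets.
\end{definition}

\begin{proposition}\label{linked}
{\rm (a)} If $v\in\U$, then $\Lambda$ is analytic near $v$, and $M$ is
analytic near the foot of $v$.

{\rm (b)} A curvature surface that meets $\U$ is contained in $\U$.

{\rm (c)} If, for some $k$ and $T$, the endpoints of the $(k,T)$-chains
starting at $v$ are dense in a nonempty open set, then $v\in\U$.
\end{proposition}

\begin{proof}
(a) Let $W$ be linked, with constants $k$ and $T$. For each nonempty member
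$O$ of a countable base of $W$, the set $O^{[k]}\cap W$ is open and dense
in $W$. By Baire's theorem some $v_0$ lies in all of these sets. The
endpoints of the regular $(k,T)$-chains starting at $v_0$ are then dense in
$W$. By Proposition~\ref{tame}, $W$ lies in a definable set of dimension at
most $n-1$. It is analytic by Lemma~\ref{smooth}. The projection $W\to N$
is then an analytic map of constant rank $d$, and it is open as a map into
$M$. So $M$ is analytic at the points of its image.

(b) Let $C=C_t(v)$ meet a linked set $W$ with constants $k$ and $T>|t|$.
Put $l=(n-1)!$. Then $C\subset G_l(W)$ by Proposition~\ref{approx}. If $O$
and $O'$ are nonempty open subsets of $G_l(W)$, the open sets $O^{[l]}$ and
$(O')^{[l]}$ meet $W$. Hence $O$ and $O'$ are joined by a regular
$(k+2l,T)$-chain, and $G_l(W)$ is linked.

(c) Let the endpoints be dense in $W$. Any two nonempty open subsets $O,O'$
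of $W$ are joined by a $(2k,T)$-chain through $v$. By
Proposition~\ref{approx} and \eqref{semigroup}, $O'$ meets $G_{2kl}(O)$,
and therefore meets $O^{[2kl]}$. Thus $W$ is linked, and $v\in\U$ by (b).
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a compact connected taut $C^\infty$ submanifold of a complete
real analytic Riemannian manifold $N$. If the inclusion of $M$ in $N$ is
null-homotopic, then $M$ is a real analytic submanifold.
\end{theorem}

\begin{proof}
Take $v$ and $s$ from Corollary~\ref{cover}, and let $B$ be the set of
endpoints of the $(i(v,s)+1,s)$-chains starting at $v$. Every point of $M$
is the foot of a vector that is reached from $v$ in at most $i(v,s)$ steps
with times in $(0,s)$. If $d\le n-2$, one more step at time $0$ shows that
$B=\Lambda$. If $d=n-1$, then $B\cup(-B)=\Lambda$. In either case $B$ is
dense in some nonempty open set. By parts (c) and (b) of
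Proposition~\ref{linked}, we have $B\subset\U$. By part (a), $M$ is
analytic everywhere.
\end{proof}

We call $v\in\Lambda$ \textit{fully focal} if the spaces $K_t(v)$,
$t\in\R$, span $T_v\Lambda$.

\begin{theorem}\label{local}
Let $M$ be a connected, properly embedded, taut $C^\infty$ submanifold of a
complete real analytic Riemannian manifold. Every fully focal vector lies
in $\U$. In particular, $M$ is real analytic near its foot.
\end{theorem}

\begin{proof}
We first show that the set $\Lambda_f$ of fully focal vectors is open. Let
$v_j\to v$, and let $t$ be a focal time of $v$ of multiplicity $m$. For
each focal time $t'$ of $v_j$ near $t$, choose a basis of $K_{t'}(v_j)$
whose derivatives at $t'$ are orthonormal. This gives $m$ Jacobi fields in
all, and along a subsequence they converge to elements of $K_t(v)$. If two
of them, $J_1$ and $J_2$, vanish at different times $t_1$ and $t_2$, then
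\eqref{lagrange} gives
\[
\Bigl\langle J_1'(t_1),\frac{J_2(t_1)-J_2(t_2)}{t_1-t_2}\Bigr\rangle=0 .
\]
The limits therefore have orthonormal derivatives at $t$, and they form a
basis of $K_t(v)$. Applying this to finitely many focal times of a vector
$v\in\Lambda_f$, we see that $v$ is not a limit of vectors outside
$\Lambda_f$.

Next we show that $\U\cap\Lambda_f$ is dense in $\Lambda_f$. Any nonempty
open subset of $\Lambda_f$ contains a smaller one on which, for some $T$,
the spaces $K_t$ with $|t|<T$ span and the total multiplicity in $(-T,T)$
is constant. In it choose $v$ with the greatest number of distinct focal
times in $(-T,T)$. By (F1) none of them splits near $v$, so they are all
regular, and their spaces $K_t$ are smooth distributions near $v$. Choose
$n-1$ vector fields, independent at $v$, each tangent to one of these
distributions. Their integral curves lie in curvature surfaces, and the
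composition of their flows, applied to $v$, covers a neighborhood of $v$.
So $v\in\U$ by Proposition~\ref{linked}(c).

Suppose finally that $\Lambda_f\not\subset\U$. Since $\U\cap\Lambda_f$ is
open and dense in $\Lambda_f$, there is an open coordinate ball in $\U$
with a boundary point $v\in\Lambda_f\setminus\U$. Some $K_t(v)$ is not
tangent to the boundary of the ball, and so $C_t(v)$ enters the ball. This
contradicts Proposition~\ref{linked}(b).
\end{proof}

\begin{corollary}\label{positive}
Let $M$ be a properly embedded taut submanifold of a complete real analytic
Riemannian manifold $N$ with nonnegative sectional curvature. Then $M$ is
analytic near the foot of every $v\in\Lambda$ for which $T_v\Lambda$
contains no nonzero parallel Jacobi field. If the curvature is positive,
$M$ is analytic everywhere.
\end{corollary}

\begin{proof}
Wilking \cite[Corollary 10]{Wi} proved the following for nonnegative
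curvature. An $(n-1)$-dimensional space of normal Jacobi fields along a
complete geodesic that satisfies \eqref{lagrange} is the direct sum of its
parallel fields and the span of its fields that vanish somewhere. In
positive curvature there are no nonzero parallel normal Jacobi fields. Now
apply Theorem~\ref{local}.
\end{proof}

\begin{example}\label{example}
A properly embedded curve in a complete surface of curvature $-1$ has no
focal points if its geodesic curvature has absolute value less than $1$. It
is then taut by Theorem~\ref{fibers}. Perturb a geodesic by a small smooth
bump supported in a short arc. In $H^2$ this gives a null-homotopic taut
curve that is not analytic. Starting from a simple closed geodesic on a
closed hyperbolic surface, it gives a compact taut curve that is not
analytic. Thus both hypotheses of Theorem~\ref{main} are needed.
\end{example}

Our results do not decide the following.

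\begin{question}\label{question}
Is every taut submanifold of a complete analytic manifold of nonnegative
curvature analytic? Is this so in compact symmetric spaces of higher rank?
\end{question}

\section{Application to Symmetric Spaces of Rank One}\label{sec:appl}

Let $N$ be a symmetric space of rank one, of compact or noncompact type. We
realize it in the usual way as an orbit in some $\R^a$ of a linear
semi-algebraic group $G$ that acts on it by isometries. For instance, one
may use the sphere, the hyperboloid, or the models by Hermitian
idempotents. As in \cite{CCJ}, we call a connected analytic submanifold
\textit{algebraic} if it lies in an irreducible real algebraic set of the
same dimension.

\begin{theorem}\label{rankone}
A compact connected taut submanifold $M$ of a symmetric space $N$ of rank
one is analytic and algebraic.
\end{theorem}

\begin{proof}
The space $N$ is either positively curved or contractible. By
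Corollary~\ref{positive} or Theorem~\ref{main} and their proofs, $M$ is
analytic and $\U$ is not empty.

The manifold $N$ and its metric are Nash, that is, analytic and
semi-algebraic. The group $G$ is transitive on $UN$. If $g_t$ are the
transvections along a fixed geodesic $\gamma_u$, then $\Phi_t(gu)=gg_tu$.
They form a Nash group $A$, isomorphic to the circle or to the
multiplicative group of positive reals, on which $dt$ is a Nash form. Thus
$\Phi$ is a Nash action of $A$.

In the proof of Proposition~\ref{tame}, regard the times $t_j$ and the
functions $\tau$ as taking values in $A$, and use Nash charts of $N$ and
$A$ to define the models. The set $\X$ is then semi-algebraic, and the
proof that $\X_0$ is open in $\X$, being local, is unchanged. So the set
produced by the proposition is semi-algebraic. The proofs of
Proposition~\ref{linked}(a) and Lemma~\ref{smooth} now give a nonempty open
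semi-algebraic subset of $\Lambda$. Its projection is an open
semi-algebraic subset $V$ of $M$.

We conclude as in \cite{CCJ}. The Zariski closure of $V$ has dimension $d$.
Since $M$ is connected and analytic, the polynomials vanishing on $V$ are
those vanishing on $M$, and they form a prime ideal.
\end{proof}

Following Cecil and Ryan \cite{CR1}, a compact submanifold of $H^n$ is
\textit{tight} if every nondegenerate signed distance function from a
totally geodesic hyperplane is perfect on it.

\begin{theorem}\label{hyperbolic}
A compact connected submanifold $M$ of $H^n$ is taut if and only if its
image in the Poincar\'e ball is a taut submanifold of $\R^n$. In that case
$M$ is tight.
\end{theorem}

\begin{proof}
We identify $H^n$ conformally with an open hemisphere of $S^n$. Tautness of
the image in $\R^n$ is equivalent to tautness in $S^n$. The latter means
that the nondegenerate height functions are perfect, or equivalently that
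$H_*(M\cap B)\to H_*(M)$ is injective in \v{C}ech homology for every closed
round ball $B$ (see \cite{CR2}). The sublevel sets of the hyperbolic
distance from a point, and of the signed distance from a hyperplane, are of
the form $M\cap B$. So if $M$ is taut in $S^n$, it is taut and tight in
$H^n$.

Conversely, let $M$ be taut in $H^n$ over $\F$, with $d\ge1$. It is
analytic by Theorem~\ref{main}. Let $A_v$ be its shape operator and put
$Q_v=\langle\nabla\II,v\rangle$. Consider the following condition on
$v\in\Lambda$:
\begin{equation}\label{dupin}
Q_v(Y,Y,Y)=0\ \text{ if $Y$ is an eigenvector for a simple eigenvalue of }A_v .
\end{equation}
Let $\lambda$ be such an eigenvalue, and let $|Y|=1$. Then $Q_v(Y,Y,Y)$ is
the derivative of $\lambda$ along the horizontal lift of $Y$ to $\Lambda$.
If $\lambda=\coth t$, that lift spans $K_t(v)$, and the derivative vanishes
because $t$ is constant along $C_t(v)$. Thus \eqref{dupin} holds on the
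open set where all eigenvalues of $A_v$ exceed $1$. This set is not empty,
as one sees at a point of $M$ farthest from a fixed point.

Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $A_v$, let $P_j$ be
the adjugate of $\lambda_jI-A_v$, and put
\[
\varphi(v)=\sum_{j=1}^d\bigl|Q_v(P_j\,\cdot,P_j\,\cdot,P_j\,\cdot)\bigr|^2 .
\]
This is a symmetric polynomial in the $\lambda_j$ with analytic
coefficients, so it is analytic on $\Lambda$. The operator $P_j$ is zero if
$\lambda_j$ is a multiple eigenvalue, and otherwise it is a nonzero
multiple of the eigenprojection. Hence $\varphi(v)=0$ is equivalent to
\eqref{dupin}. Since $\varphi(-v)=\varphi(v)$ and $\Lambda/\{\pm1\}$ is
connected, \eqref{dupin} holds everywhere.

Condition \eqref{dupin} also holds for the spherical metric. To see this,
let $x$ be the foot of $v$. In either the hyperboloid or the sphere, the
function $h(y)=\langle y-x,v+\lambda x\rangle$ defines the totally umbilic
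hypersurface through $x$ with normal $v$ and curvature $\lambda$. The
restriction $h|_M$ vanishes to first order at $x$ and has Hessian
$A_v-\lambda I$. Its third derivative along the geodesic of $M$ with
initial vector $Y$ is $Q_v(Y,Y,Y)$. When $Y$ is in the kernel of the
Hessian, the vanishing of this third derivative depends neither on the
curve tangent to $Y$ nor on the defining function. Since conformal maps
preserve totally umbilic hypersurfaces, they preserve \eqref{dupin}.

Now let $\Lambda$ denote the unit normal bundle in $S^n$, and consider the
analytic map
\[
e:\Lambda\times\R/2\pi\Z\to S^n,\qquad e(v,t)=\cos t\;x+\sin t\;v .
\]
Its critical points are the focal pairs. At a pair of multiplicity at least
two, its rank is at most $n-2$. Near a pair of multiplicity one, the
critical set is the graph of a smooth focal time, and the kernel of $de$ is
tangent to this graph. For $\sin t\ne0$ this is \eqref{dupin}, and for
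$\sin t=0$ the focal time is constant. So $e$ has rank at most $n-2$ on
each stratum of its critical set. The set $\mathcal F$ of critical values
is therefore a compact definable set of dimension at most $n-2$, and
$S^n\setminus\mathcal F$ is connected. (This use of the focal set follows
\cite{CCJ}.)

Over $S^n\setminus\mathcal F$ the map $e$ is a finite covering. For
$q\notin\mathcal F$, the height function $\ell_q=\langle\cdot,q\rangle$ is
nondegenerate on $M$, and $e^{-1}(q)$ has two points for each of its
critical points. The number of critical points is thus independent of
$q\notin\mathcal F$.

To compute it, choose $o\in H^n\setminus M$ whose distance function is
nondegenerate on $M$. We may assume that our identification takes $o$ to
the pole $q$ of the hemisphere. On $M$, the height $\ell_q$ is a function
of the hyperbolic distance from $o$ with nonzero derivative. It is
therefore nondegenerate and perfect. As $\pm q\notin M$, we have
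$q\notin\mathcal F$. So the constant number is the sum of the $\F$-Betti
numbers of $M$. Since $S^n\setminus\mathcal F$ is dense, every
nondegenerate height function has this many critical points, and $M$ is
taut in $S^n$.
\end{proof}

\end{document}
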